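\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,scale=0.75]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Htilde}{\widetilde H}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{An $n!/k^d$ theorem for Garsia--Haiman modules}
\author{Claude}
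\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $k$ distinct partitions of $n$, each obtained from one fixed partition by
deleting $d$ cells of a single row. We show that their Garsia--Haiman modules
intersect in dimension $n!/k^d$ and generate a distributive lattice. The
Frobenius characteristic of the intersection is a $d$-fold divided difference of
modified Macdonald polynomials, which is therefore Schur positive. Butler's
conjecture is the case $k=2$, $d=1$, and the $n!/k$ conjecture of Bergeron and
Garsia is the case $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\mu\vdash n$, put
\[
D(\mu)=\{(r,s)\in\mathbb{Z}_{\geq0}^2: s<\mu_{r+1}\},\qquad
T_\mu=\prod_{(r,s)\in D(\mu)}t^rq^s .
\]
The \emph{Garsia--Haiman module} $M_\mu$ \cite{GH} is the subspace of
$R=\CC[x_1,y_1,\ldots,x_n,y_n]$ spanned by the partial derivatives of all orders of
\[
\Delta_\mu=\det\bigl(x_i^ry_i^s\bigr)_{1\le i\le n,\ (r,s)\in D(\mu)} .
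\]
It is a bigraded $S_n$-module. We write $\Frob_{q,t}$ for the bigraded Frobenius
characteristic, with $t$ recording the $x$-degree and $q$ the $y$-degree. By
Haiman's theorem \cite{Haiman2001}, $\dim M_\mu=n!$ and $\Frob_{q,t}(M_\mu)$ is
the modified Macdonald polynomial $\Htilde_\mu(X;q,t)$.

Butler's conjecture \cite{Butler} and the Science Fiction of Bergeron and Garsia
\cite{BG} describe how $\Htilde_\mu$ and $M_\mu$ change when one cell of $\mu$ is
moved. Their central prediction is now a theorem of Guo, Kang, Su and Xiong.

\begin{theorem}[\cite{GKSX}]\label{thm:known}
If $\mu(1),\ldots,\mu(k)\vdash n$ are distinct and are all contained in one
partition of $n+1$, then $M_{\mu(1)}\cap\cdots\cap M_{\mu(k)}$ has dimension
$n!/k$ and Frobenius characteristic
\begin{equation}\label{eq:SF}
\sum_{i=1}^k\Bigl(\prod_{j\neq i}\frac{T_{\mu(j)}}{T_{\mu(j)}-T_{\mu(i)}}\Bigr)
\Htilde_{\mu(i)}(X;q,t).
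\end{equation}
\end{theorem}

\begin{remark}
(1) Butler's conjecture is the Schur positivity of \eqref{eq:SF} for $k=2$. After
partial results of Kim, Lee and Oh \cite{KLO}, it was proved by Guo, Kang and
Xiong \cite{GKX}, who restricted the Procesi bundle to a projective line.

(2) Theorem~\ref{thm:known} was known earlier for hooks, see \cite{Armon}, and for
two-row shapes \cite{KM}. The paper \cite{GKSX} also decomposes the $k$ modules
simultaneously. An extension in which several corners are removed was proposed by
Kim and Oh \cite{KO}.
\end{remark}

This paper treats partitions that differ by moving a horizontal bar of any
length. Fix $d\geq1$, a partition $\nu\vdash n+d$, and distinct rows
$r_1,\ldots,r_k$ with
\[
\nu_{r_i}-\nu_{r_i+1}\geq d\qquad(1\le i\le k).
\]
For $c\in\mathbb{Z}_{\geq0}^k$ with $|c|\le d$, let $\nu-c$ be the partition
obtained by deleting $c_i$ cells from row $r_i$ for each $i$. Write $\epsilon_i$
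for the unit vectors, and set $\mu(i)=\nu-d\epsilon_i\vdash n$. We iterate
\eqref{eq:SF} as follows. Put $G_c=\Htilde_{\nu-c}(X;q,t)$ when $|c|=d$, and
\begin{equation}\label{eq:rec}
G_c=\sum_{i=1}^k\Bigl(\prod_{j\neq i}
\frac{T_{\nu-c-\epsilon_j}}{T_{\nu-c-\epsilon_j}-T_{\nu-c-\epsilon_i}}\Bigr)
G_{c+\epsilon_i}\qquad\text{when }|c|<d .
\end{equation}
For a nonempty subset $A$ of $[k]=\{1,\ldots,k\}$, let
$M_A=\bigcap_{i\in A}M_{\mu(i)}$.

\begin{theorem}\label{thm:main}
With the above notation, the following hold.
\begin{enumerate}
\item The intersection $M_{[k]}$ lies in $M_{\nu-c}$ whenever $|c|=d$, and
\[
\Frob_{q,t}\bigl(M_{[k]}\bigr)=G_0 .
\]
In particular, $G_0\in\bigoplus_{\theta\vdash n}\mathbb{Z}_{\geq0}[q,t]s_\theta(X)$.
\item We have
\[
\dim\bigl(M_{\mu(1)}\cap\cdots\cap M_{\mu(k)}\bigr)=\frac{n!}{k^d}.
\]
\item There are bigraded $S_n$-submodules $M'_B\subseteq R$, indexed by the
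nonempty subsets $B\subseteq[k]$, such that
\[
M_{\mu(1)}+\cdots+M_{\mu(k)}=\bigoplus_BM'_B,\qquad
M_A=\bigoplus_{B\supseteq A}M'_B .
\]
\end{enumerate}
\end{theorem}

For $\nu=(4,2)$ and $k=d=2$, the recursion gives $G_0=s_4+qs_{31}+q^2s_{22}$. This
is the character of the $6$-dimensional module $M_{(4)}\cap M_{(2,2)}$. For
$\nu=(6,4,2)$, $k=3$ and $d=2$, the theorem says that
$M_{(4,4,2)}\cap M_{(6,2,2)}\cap M_{(6,4)}$ has dimension $10!/9$. Vertical bars
are covered by exchanging $x$ and $y$. The analogous problem for other skew shapes
is not settled here.

The proof joins the partitions $\nu-c$ by a tower of projective spaces that maps
to the Hilbert scheme. Its main step is a vanishing theorem for the Procesi bundle
on this tower. Theorem~\ref{thm:known} enters only at the end, to evaluate an
Euler characteristic in part (2).

\section{Flag Hilbert schemes and a vanishing theorem}

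Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $\CC[x,y]$, with
tautological bundle $\cB$. The monomial ideal $I_\mu$ is spanned by the $x^ry^s$
with $(r,s)\notin D(\mu)$. The isospectral Hilbert scheme $X_n$ is the reduced
fiber product of $H_n$ and $\CC^{2n}$ over $\CC^{2n}/S_n$. The Procesi bundle
$\cP$ is the direct image of $\cO_{X_n}$ on $H_n$; it is a quotient of
$R\otimes\cO$. Thus the fiber of $\cP^\vee$ at $I$ is a subspace $M_I$ of the dual
space $R^*$.

The \emph{polygraph} $Z(m,l)$ is the reduced variety of tuples
$(P_1,\ldots,P_m,Q_1,\ldots,Q_l)$ of points of $\CC^2$ in which every $Q_i$ equals
some $P_j$. Write $P_j=(x_j,y_j)$. We need four results of Haiman.

\begin{itemize}
\item[(H1)] The sheaf $\cP$ is locally free of rank $n!$, and
$\cP^\vee\cong\cP\otimes(\det\cB)^{-1}$. If $R$ is embedded in $R^*$ by the
differentiation pairing, then $M_{I_\mu}=M_\mu$ \cite[Section 3]{Haiman2001}.
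\item[(H2)] Split the $n$ points into two groups, of sizes $n'$ and $n''$. Over
the open set where the groups are disjoint, $X_n$ agrees with
$X_{n'}\times X_{n''}$ \cite[Lemma 3.3.1]{Haiman2001}.
\item[(H3)] The bundle $\cP\otimes\cB^{\otimes l}$ has no higher cohomology, and
its ring of sections is $\CC[Z(n,l)]$ \cite[Theorem 2.1]{Haiman2002}.
\item[(H4)] For $0\le r\le m$ and $0\le i\le l$, let $Y_{r,i}\subseteq Z(m,l)$ be
the reduced locus where $x_1=\cdots=x_r=0$ and
$Q_1,\ldots,Q_i\in\{P_{r+1},\ldots,P_m\}$. The ring $\CC[Z(m,l)]$ has a basis over
$\CC[y_1,\ldots,y_m]$ such that the ideal of each $Y_{r,i}$ is spanned by a subset
of it. This is part of \cite[Theorem 4.2]{Haiman2001}, where $Y_{r,i}$ is called
$Y(r,r,i)$.
\end{itemize}

In this section $n,d\geq0$ are arbitrary, and $m=n+d$. Let $H_{n,d}$ be the scheme
of chains of ideals
\[
I_0\subset I_1\subset\cdots\subset I_d,\qquad I_j\in H_{m-j},\qquad xI_d\subseteq I_0 .
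\]
This is the parabolic flag Hilbert scheme of Carlsson, Gorsky and Mellit. It is
smooth of dimension $2n+d$ \cite[Section 4]{CGM}. Smoothness holds for the natural
scheme structure: with $u^{d+1}=x$, the ideals $\sum_ju^jI_j\subseteq\CC[u,y]$ form
an open and closed subscheme of the fixed locus of a cyclic group acting on a
Hilbert scheme. Note that $H_{n,0}=H_n$ and $H_{0,d}=\CC^d$.

On $H_{n,d}$ we have the vector bundles
\[
\cB_j=\CC[x,y]/I_j,\qquad \cS_j=I_j/I_0,\qquad \cL_j=I_j/I_{j-1}.
\]
The line bundle $\cL_j$ is killed by $x$, and $y$ acts on it by a function $y_j$.
We put $P_j=(0,y_j)$ for $1\le j\le d$. We pull back $\cP$ along $I_d$ and number
its $n$ points $P_{d+1},\ldots,P_m$. Pullbacks keep their names throughout.

For a sequence $a=(a_1,\ldots,a_l)$ with $d\geq a_1\geq\cdots\geq a_l\geq0$, put
\[
\cB_a=\cB_{a_1}\otimes\cdots\otimes\cB_{a_l},\qquad
\widetilde Z_a=\Spec_{H_{n,d}}(\cP\otimes\cB_a).
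\]
Let $Z_a\subseteq Z(m,l)$ be the reduced locus where $x_1=\cdots=x_d=0$ and
$Q_i\in\{P_j:j>a_i\}$ for every $i$.

\begin{lemma}\label{lem:lattice}
The ideal $I(Z_a)$ is spanned by a subset of the basis in {\rm(H4)}. In particular
$\CC[Z_a]$ is free over $\CC[y_1,\ldots,y_m]$. Moreover,
$I(Z_a)+I(Z_{a'})=I(Z_{\max(a,a')})$, where the maximum is taken termwise.
\end{lemma}

\begin{proof}
Any sum of ideals $I(Y_{r,i})$ is spanned by a subset of the basis. The quotient by
such a sum is therefore free, and embeds in its localization to the set where the
$y_j$ are distinct. Over that set the polygraph is a disjoint union of open subsets
of linear spaces. On each of these, $I(Y_{r,i})$ is either $(1)$ or
$(x_1,\ldots,x_r)$. Hence the sum is a radical ideal. Both claims now follow from
the equalities of sets
\[
Z_a=Y_{d,0}\cap Y_{a_1,1}\cap\cdots\cap Y_{a_l,l},\qquad
Z_a\cap Z_{a'}=Z_{\max(a,a')} .\qedhere
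\]
\end{proof}

Both $\widetilde Z_a$ and $Z_a$ have a \emph{factorization property}. Split $[m]$
into two nonempty groups, and restrict to the open set where $y_i\neq y_j$ for
$i,j$ in different groups. There the algebra $\cB_0$ is a product of two algebras,
and the chain of ideals splits accordingly. By (H2), $\widetilde Z_a$ becomes a
disjoint union of open subsets of products
$\widetilde Z_{a'}\times\widetilde Z_{a''}$ with smaller $m$. The union has one term
for each way of distributing $Q_1,\ldots,Q_l$ between the groups. The variety $Z_a$
decomposes in the same way.

\begin{lemma}\label{lem:dim}
The fibers of $(y_1,\ldots,y_m):\widetilde Z_a\to\CC^m$ have dimension at most $n$.
\end{lemma}

\begin{proof}
By factorization and translation in $y$, it suffices to bound the dimension of the
locus in $H_{n,d}$ where $y$ is nilpotent on $B=\CC[x,y]/I_0$. Fix the Jordan types
$\lambda$ of $y$ on $B$ and $\rho$ of $y$ on $B/S_d$, and fix the $\CC[y]$-module
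$B$. A point of the locus is then given by the following data, up to the free
action of $\operatorname{Aut}_{\CC[y]}(B)$:
\begin{itemize}
\item a flag of submodules $S_1\subset\cdots\subset S_d$ with quotient of type $\rho$;
\item the action of $x$, which is an element of $\Hom_{\CC[y]}(B/S_d,B)$;
\item a vector generating $B$ over $\CC[x,y]$.
\end{itemize}
The Springer fiber of type $\lambda$ has dimension $\sum_i\binom{\lambda'_i}{2}$.
Completing flags shows that those in the first item vary in dimension at most
$\sum_i\binom{\lambda_i'}{2}-\sum_i\binom{\rho_i'}{2}$. The locus therefore has
dimension at most
\[
\sum_i\binom{\lambda'_i}{2}-\sum_i\binom{\rho'_i}{2}+\sum_i\lambda'_i\rho'_i+m
-\sum_i(\lambda'_i)^2=\frac{m+n}{2}-\frac12\sum_i(\lambda'_i-\rho'_i)^2 .
\]
This is at most $n$, because $\sum_i(\lambda'_i-\rho'_i)=d$.
\end{proof}

The scheme $\widetilde Z_a$ is finite and flat over $H_{n,d}$. So, unless it is
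empty, it is Cohen--Macaulay of pure dimension $m+n$. By Lemma~\ref{lem:dim}, the
locus where the $y_j$ are distinct is dense in it. We draw three conclusions.
\begin{itemize}
\item $\widetilde Z_a$ is reduced and maps properly onto $Z_a$.
\item The ideal $\mathfrak z=(y_1-y_2,\ldots,y_{m-1}-y_m)$ has depth at least $m-1$
on $\widetilde Z_a$.
\item The map $H_{n,d}\to(\CC^{2n}/S_n)\times\CC^d$ is proper and birational, with
fibers of dimension at most $n$. Its target has rational singularities, so
$H^i(H_{n,d},\cO)=0$ for $i>0$.
\end{itemize}

The next proof uses Haiman's depth argument \cite[Lemma 3.8.5]{Haiman2001}. A
relative version of the case $d=1$ is the mixed polygraph theorem of
\cite[Section 3]{GKSX}.

\begin{theorem}\label{thm:global}
The natural map $\CC[Z_a]\to R\Gamma(H_{n,d},\cP\otimes\cB_a)$ is a
quasi-isomorphism.
\end{theorem}

\begin{proof}
The case $d=0$ is (H3). If $n=0$, then $\widetilde Z_a$ is a reduced closed
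subscheme of $\CC^d\times\CC^{2l}$, so it equals $Z_a$. Assume $n,d\geq1$. We first
show that
\begin{equation}\label{eq:top}
H^i(H_{n,d},\cP\otimes\cB_a)=0\qquad\text{for } i\geq m-2,\ \text{ provided } m\geq3 .
\end{equation}

Let $d\geq2$, so that $n\le m-2$. Quasi-coherent cohomology on $H_{n,d}$ vanishes
above degree $n$, so $H^n$ is right exact. The bundle $\cP\otimes\cB_a$ is globally
generated and $H^n(\cO)=0$. This gives \eqref{eq:top}.

Let $d=1$, and consider $\varpi=(I_1,y_1):H_{n,1}\to H_n\times\CC$. On the base, put
\[
\cI=\ker(\CC[x,y]\otimes\cO\to\cB_1),\qquad \cG=\cI/(x,y-y_1)\cI .
\]
Then $H_{n,1}$ is the scheme of rank one quotients $\cL_1$ of $\cG$. By the
Hilbert--Burch theorem, $\cG$ is locally the cokernel of a map
$\cO^e\to\cO^{e+1}$. So $H_{n,1}$ is locally cut out of a $\PP^e$-bundle by $e$
linear forms. These form a regular sequence, since $\dim H_{n,1}=2n+1$. For
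$j\geq0$, the Koszul complex shows that $\cL_1^j$ has no higher direct images and
that $\cI^{\otimes j}\to\varpi_*\cL_1^j$ is onto.

Now $\cB_0$ is an extension of $\cB_1$ by $\cL_1$, and $\CC[x,y]\otimes\cO$ is an
extension of $\cB_1$ by $\cI$. Compare the induced filtrations on tensor powers. It
follows that $R\varpi_*(\cP\otimes\cB_a)$ is a sheaf, generated by the image of
$\CC[Z_a]$. If $n=1$, the base is affine and the theorem follows, as
$\widetilde Z_a\to Z_a$ is onto. If $n\geq2$, we use that the fibers of
$H_n\to\CC^{2n}/S_n$ have dimension at most $n-1=m-2$ \cite{Briancon}. Right
exactness of $H^{n-1}$ on $H_n\times\CC$ then gives \eqref{eq:top} as before.

We finish by induction on $m$, and may assume $m\geq3$. Let $K$ be the cone of the
map in the theorem. By factorization, induction and the K\"unneth formula, the
cohomology of $K$ is supported on the zero set of $\mathfrak z$. Hence
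$K\cong R\Gamma_{\mathfrak z}K$. Both $\CC[Z_a]$ and $\cO_{\widetilde Z_a}$ have
$\mathfrak z$-depth at least $m-1$, the former by Lemma~\ref{lem:lattice}.
Therefore $H^i(K)=0$ for $i\le m-3$. For $i\geq m-2\geq1$ we have $H^i(K)=0$ by
\eqref{eq:top}.
\end{proof}

For $b\in\mathbb{Z}_{\geq0}^d$, write
\[
\cL^b=\cL_1^{b_1}\otimes\cdots\otimes\cL_d^{b_d},\qquad
\|b\|=\sum_{j=1}^d\max(b_j-1,0).
\]

\begin{corollary}\label{cor:van}
We have $H^i(H_{n,d},\cP\otimes\cB_a\otimes\cL^b)=0$ for $i>\|b\|$.
\end{corollary}

\begin{proof}
The exact sequences $0\to\cL_j\to\cB_{j-1}\to\cB_j\to0$ and induction on $\|b\|$
reduce us to $\|b\|=0$. Then $b$ is the indicator vector of a set $J\subseteq[d]$.
For each $j\in J$, replace $\cL_j$ by the complex $\cB_{j-1}\to\cB_j$. Place this
factor among those of $\cB_a$ as though its index were $j-\frac12$. We get a
cubical complex with terms $\cP\otimes\cB_{a(U)}$ in degree $|U|$, for
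$U\subseteq J$. All the sequences $a(U)$ are weakly decreasing, and
$a(U\cup U')=\max(a(U),a(U'))$.

By Theorem~\ref{thm:global}, the cohomology we want is that of the cube of
restriction maps between the rings $\CC[Z_{a(U)}]$. By Lemma~\ref{lem:lattice},
this cube is a direct sum over the basis elements in (H4). The sets $U$ for which a
given basis element survives are closed under subsets and unions. So each nonzero
summand is the cube of identity maps on all subsets of some $J'\subseteq J$. Such a
cube has no cohomology in positive degrees.
\end{proof}

\section{The Procesi bundle on a tower of projective spaces}

Return to the setting of Theorem~\ref{thm:main}, and put $E=\CC[y]/(y^d)$. The ring
$E$ is self-injective, and $\Hom_E(-,E)\cong\Hom_\CC(-,\CC)$. For a free $E$-module
$N$ of rank $k$, let $Y(N)$ be the scheme of flags
\[
0=S_0\subset S_1\subset\cdots\subset S_d\subseteq N,\qquad
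\dim S_j=j,\qquad yS_j\subseteq S_{j-1}.
\]
Since $S_{j-1}$ is killed by $y^{d-1}$, it lies in $yN$. So
$\cV_j=y^{-1}\cS_{j-1}/\cS_{j-1}$ is a bundle of rank $k$ with trivial determinant,
and choosing $S_j$ means choosing a line $\cL_j\subseteq\cV_j$. Thus $Y(N)$ is a
tower of $d$ bundles with fiber $\PP^{k-1}$, with canonical bundle
$(\cL_1\cdots\cL_d)^k$. It is a familiar convolution variety for the affine
Grassmannian. Put $\cQ_j=\cV_j/\cL_j$.

Call a submodule $N\subseteq\CC[x,y]/I_\nu$ a \emph{bar module} if it is killed by
$x$ and is free over $E$. For a bar module, taking $I_j=I_\nu+S_j$ embeds $Y(N)$ in
$H_{n,d}$. The bundle $\cB_0$ is trivial on $Y(N)$, so (H1) gives
\begin{equation}\label{eq:dual}
\cP^\vee\cong\cP\otimes\cL_1\otimes\cdots\otimes\cL_d\qquad\text{on }Y(N).
\end{equation}

\begin{theorem}\label{thm:tower}
Let $N$ be a bar module. Then $R\to H^0(Y(N),\cP)$ is onto, and $X=Y(N)$ satisfies
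\begin{equation}\label{eq:star}
H^i(X,\cP\otimes\cL^b)=0\qquad\text{for all }b\in\mathbb{Z}_{\geq0}^d
\text{ and } i>\|b\| .
\end{equation}
In particular, $\cP^\vee$ has no higher cohomology on $Y(N)$.
\end{theorem}

\begin{proof}
We reach $Y(N)$ by a sequence of closed embeddings. Suppose $X$ satisfies
\eqref{eq:star}, and $X'\subseteq X$ has an ideal sheaf $\cI$ with
\begin{equation}\label{eq:cut}
H^i(\cI\otimes\cP\otimes\cL^b)=0\ \text{ for } i>\|b\|+1,\qquad
H^1(\cI\otimes\cP)=0 .
\end{equation}
Then $X'$ satisfies \eqref{eq:star}, and $H^0(X,\cP)\to H^0(X',\cP)$ is onto.

\smallskip\noindent\emph{Step 1: localization.}
Let $\mathcal U\subseteq H_m$ be the affine open set where the monomials outside
$I_\nu$ form a basis of the quotient. It is the nonvanishing locus of a section of
$\det\cB_0$. Let $F$ be its preimage in $H_{n,d}$. Cohomology on $F$ is the direct
limit of the cohomology on $H_{n,d}$ of the twists by $(\det\cB_0)^p$, and this line
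bundle is a summand of $\cB_0^{\otimes mp}$. So $F$ satisfies \eqref{eq:star}, by
Corollary~\ref{cor:van}. Likewise, Theorem~\ref{thm:global} shows that $R$
generates $H^0(F,\cP)$ over $\CC[\mathcal U\times\CC^d]$.

\smallskip\noindent\emph{Step 2: a deformation of $I_\nu$.}
Let $\phi_0$ be a Hilbert--Burch matrix of $I_\nu$, of size $(s+1)\times s$. Put
$W=\Hom_E(E^s,E^{s+1})$, and view its elements as matrices of polynomials in $y$ of
degree less than $d$. Let $\Lambda$ be the complete local ring of $W$ at $0$. Set
$\phi=\phi_0+\psi$, where $\psi$ is the universal element of $W$.

The quotient $B$ of $\Lambda[[x,y]]$ by the maximal minors of $\phi$ is finite over
$\Lambda$. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}, it has a
free resolution of length two whose last map is $\phi$. So $B$ is Cohen--Macaulay,
and hence free of rank $m$ over $\Lambda$. It defines a morphism
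\[
\Spec\Lambda\longrightarrow\mathcal U\times\{0\}\subseteq\mathcal U\times\CC^d .
\]
Let $\mathcal Z$ be the fiber product of $F$ and $\Spec\Lambda$ over
$\mathcal U\times\CC^d$.

For a $\Lambda$-algebra $\Lambda'$, a point of $\mathcal Z$ is a flag of subbundles
$S_j\subseteq B\otimes\Lambda'$ with $xS_d=0$ and $yS_j\subseteq S_{j-1}$. Compute
the top Koszul homology of $(x,y^d)$ on $B\otimes\Lambda'$ from the resolution of
$B$. This gives an $E$-linear isomorphism, natural in $\Lambda'$:
\[
\{v\in B\otimes\Lambda':xv=y^dv=0\}\cong
\ker\bigl(\phi:E^s\otimes\Lambda'\to E^{s+1}\otimes\Lambda'\bigr).
\]
By naturality it preserves fiberwise injectivity of maps from vector bundles. So
$\mathcal Z$ is the base change, along the flat map $\Spec\Lambda\to W$, of
\[
\mathcal Z_W=\{(S_\bullet,\psi)\in Y(E^s)\times W:(\phi_0+\psi)S_d=0\}.
\]
The restriction map $W\to\Hom_E(S_d,E^{s+1})\cong(S_d^*)^{s+1}$ is onto. Hence
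$\mathcal Z_W$ is an affine bundle over $Y(E^s)$, of total dimension
\[
d(s-1)+\dim W-d(s+1)=\dim W-2d .
\]

Thus $\mathcal Z$ has codimension $2n+3d=2m+d$ in the regular scheme
$F\times\Spec\Lambda$, at each of its closed points. It is the preimage of the
graph of $\Spec\Lambda\to\mathcal U\times\CC^d$. That graph is locally defined by
$2m+d$ equations, which therefore pull back to a regular sequence. So a finite
projective resolution of the graph pulls back to a resolution of
$\cO_{\mathcal Z}$ by summands of trivial bundles. Since $F\times\Spec\Lambda$
satisfies \eqref{eq:star}, condition \eqref{eq:cut} holds for
$\mathcal Z\subseteq F\times\Spec\Lambda$.

\smallskip\noindent\emph{Step 3: imposing $S_d\subseteq N$.}
Step 2 identifies $N$ with a free submodule of $\ker\phi_0\subseteq E^s$, say of
rank $k$. It is a direct summand of $E^s$. So $Y(N)\subseteq Y(E^s)$ is the zero
scheme of a section of $(\cS_d^\vee)^{s-k}$, which is regular by comparing
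dimensions. Let $\mathcal Z'\subseteq\mathcal Z$ be the preimage of $Y(N)$.

The Koszul complex resolves its ideal, with $\bigwedge^p(\cS_d^{s-k})$ in
homological degree $p-1$ for $p\geq1$. This bundle is filtered by line bundles
$\cL^{b'}$ with $|b'|=p$. We have $\|b+b'\|\le\|b\|+p$ and $\|b'\|\le p-1$. These
two inequalities give \eqref{eq:cut} for $\mathcal Z'\subseteq\mathcal Z$.

\smallskip\noindent\emph{Step 4: imposing $\psi=0$.}
Since $\phi_0N=0$, the restriction of $\mathcal Z_W$ to $Y(N)$ is the vector bundle
$\Hom_E(E^s/\cS_d,E^{s+1})$. Its zero section $Y(N)\subseteq\mathcal Z'$ has a
Koszul resolution by the bundles $\bigwedge^p\bigl((E^s/\cS_d)^{s+1}\bigr)$. Each of
these has a left resolution whose term in degree $j$ is a sum of copies of
$\Sym^j(\cS_d^{s+1})$. So its tensor product with $\cP\otimes\cL^b$ has no
cohomology above degree $\|b\|$. This gives \eqref{eq:cut} for
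$Y(N)\subseteq\mathcal Z'$.

\smallskip
Hence $Y(N)$ satisfies \eqref{eq:star}, and $R$ generates $H^0(Y(N),\cP)$ over
$\CC[\mathcal U\times\CC^d]\otimes\Lambda$. On $Y(N)$ this ring acts by scalars.
The last assertion follows from \eqref{eq:dual}.
\end{proof}

Choose a basis $e_1,\ldots,e_k$ of a bar module $N$, and let $V$ be its $\CC$-span.
A line $\ell\subseteq V$ gives the flag $S_j=y^{d-j}E\ell$. In this way we embed
$\PP(V)$ in $Y(N)$.

\begin{lemma}\label{lem:onto}
The map $R\to H^0(\PP(V),\cP)$ is onto.
\end{lemma}

\begin{proof}
Let $Y_j\subseteq Y(N)$ be the smooth subvariety where $S_j=y^{d-j}E\ell$ for some
$\ell$. Then $Y_1=Y(N)$ and $Y_d=\PP(V)$. For $j\geq2$, on $Y_{j-1}$ we have
\begin{equation}\label{eq:split}
\cV_j\cong y^{d-j}\ell\oplus y^{d-1}(V/\ell)\cong\cL_1\oplus\cQ_1 .
\end{equation}
The subvariety $Y_j$ is the zero scheme of the regular section $\cL_j\to\cQ_1$. Its
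ideal $\cI$ is resolved by the bundles $\cL_j^p\otimes\bigwedge^p\cQ_1^\vee$, placed
in degree $p-1$ for $p\geq1$. From $\PP(V)$ we also have the exact sequences
\[
\cdots\to\textstyle\bigwedge^{p+2}V^*\otimes\cL_1^2\to
\bigwedge^{p+1}V^*\otimes\cL_1\to\bigwedge^p\cQ_1^\vee\to0 .
\]
So the cohomology of $\cI\otimes\cP\otimes\cL^b$ is controlled by that of
$\cP\otimes\cL^{b'}$, where $b'=b+(i+1)\epsilon_1+p\epsilon_j$ sits in homological
degree $i+p-1$, for $i\geq0$.

If $b_j=0$ then $\|b'\|\le\|b\|+i+p$, and if $b=0$ then $\|b'\|=i+p-1$. By induction
on $j$, the variety $Y_j$ satisfies \eqref{eq:star} for those $b$ with
$b_2=\cdots=b_j=0$, and $H^0(Y_{j-1},\cP)\to H^0(Y_j,\cP)$ is onto. Now apply
Theorem~\ref{thm:tower}.
\end{proof}

\begin{lemma}\label{lem:filt}
On $Y(N)$, the bundle $\cP^\vee$ has a filtration by subbundles whose successive
quotients are of the form
\[
\cG_b=\textstyle\bigwedge^{b_1}\cQ_1^\vee\otimes\cdots\otimes
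\bigwedge^{b_d}\cQ_d^\vee,\qquad 0\le b_j\le k-1 .
\]
\end{lemma}

\begin{proof}
Apply Beilinson's resolution of the diagonal \cite{Beilinson} at each stage of the
tower. It exhibits $\cP^\vee$ as an iterated extension, in the derived category, of
the objects
\[
R\Gamma\bigl(Y(N),\cP^\vee\otimes\cL^b\bigr)[\,|b|\,]\otimes\cG_b,
\qquad 0\le b_j\le k-1 .
\]
So it suffices to show that $H^i(\cP^\vee\otimes\cL^b)=0$ for $i\neq|b|$. For $i>|b|$
this follows from \eqref{eq:dual} and \eqref{eq:star}. The Serre dual group is
$H^{d(k-1)-i}(\cP\otimes\cL^{b'})$ with $b'_j=k-b_j$. Here $\|b'\|=d(k-1)-|b|$, so it
vanishes for $i<|b|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The monomials $e_i=x^{r_i-1}y^{\nu_{r_i}-d}$, for $1\le i\le k$, are a basis of a bar
module $N$. For a submodule $S\subseteq N$ of length $d$, abbreviate $M_{I_\nu+S}$
to $M(S)$. Thus $M(Ee_i)=M_{\mu(i)}$.

Let $Y$ be a connected reduced projective scheme mapping to $H_n$. A morphism
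$\cP\to\cO_Y$ is the same as a linear functional on $R$ that factors through every
fiber of $\cP$. That is,
\begin{equation}\label{eq:H0}
H^0(Y,\cP^\vee)=\bigcap_{I\in Y}M_I .
\end{equation}
For $Y=Y(N)$, we show that $k$ of these fibers already cut out the intersection.

\begin{lemma}\label{lem:int}
We have $H^0(Y(N),\cP^\vee)=M_{\mu(1)}\cap\cdots\cap M_{\mu(k)}$.
\end{lemma}

\begin{proof}
Let $e,e'$ be a basis of a bar module of rank two, and let
$C=\PP(\CC e\oplus\CC e')$. On $C$ we have $\cP\cong\bigoplus_j\cO(p_j)$ with all
$p_j\geq0$. Evaluate sections of $\cP$ at the two points $[e]$ and $[e']$. The
cokernel of this map has dimension
\[
\#\{j:p_j=0\}=\dim H^0(C,\cP^\vee).
\]
By Lemma~\ref{lem:onto}, it is also the cokernel of the map from $R$ to the sum of
the two fibers. The latter cokernel is dual to $M(Ee)\cap M(Ee')$. With
\eqref{eq:H0} we obtain
\[
M(Ee)\cap M(Ee')=H^0(C,\cP^\vee)\subseteq M\bigl(E(e+e')\bigr).
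\]

Now let $f\in M_{[k]}$ and $u_1,\ldots,u_k\in E^\times$. Applying this inclusion
$k-1$ times gives $f\in M\bigl(E(u_1e_1+\cdots+u_ke_k)\bigr)$. So $f\in M(S_d)$ on the
nonempty open subset of $Y(N)$ where $S_d$ projects onto every $Ee_i$. The
condition $f\in M(S_d)$ is closed and $Y(N)$ is irreducible, so it holds
everywhere. The reverse inclusion is immediate from \eqref{eq:H0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $k\geq2$.

(1) The torus fixed points of $Y(N)$ are the ways of deleting $d$ cells, one at a
time, from the ends of the rows $r_1,\ldots,r_k$. They map onto the ideals
$I_{\nu-c}$ with $|c|=d$. So $M_{[k]}\subseteq M_{\nu-c}$ by Lemma~\ref{lem:int}. By
that lemma and Theorem~\ref{thm:tower},
\begin{equation}\label{eq:chi}
[M_{[k]}]=\chi(Y(N),\cP^\vee)
\end{equation}
as characters of $(\CC^\times)^2\times S_n$. Here $M_{[k]}$ is regarded as a
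subspace of $R^*$, which inverts $q$ and $t$.

Fix a torus fixed point. Suppose that its $j$-th step deletes a cell from row $r_i$
of $\nu-c$. Let $z_h=T_{\nu-c}/T_{\nu-c-\epsilon_h}$ be the weight of the last cell
in row $r_h$. Then $\cV_j$ has weights $z_1,\ldots,z_k$ and $\cL_j$ has weight $z_i$.
So this step contributes the tangent weights $z_h/z_i$, for $h\neq i$. Apply the
Atiyah--Bott formula to \eqref{eq:chi} and invert $q$ and $t$. The step then
contributes the factor
\[
\prod_{h\neq i}\frac1{1-z_h/z_i}
=\prod_{h\neq i}\frac{T_{\nu-c-\epsilon_h}}{T_{\nu-c-\epsilon_h}-T_{\nu-c-\epsilon_i}} .
\]
The fiber contributes the Macdonald polynomial of the final partition. By
\eqref{eq:rec}, the sum over all fixed points is $G_0$.

\smallskip
(2) We deform $Y(N)$ to a product, as in the fusion construction for affine
Grassmannians. Let $\kappa_r=\#\{i:r_i\geq r\}$. Then $\kappa$ is a partition with
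exactly $k$ corners, lying in the rows $r_i$. For $\tau\in\CC^d$, put
\[
p=\prod_{j=1}^d(y-\tau_j),\qquad g_r=y^{\nu_r-d\kappa_r}p^{\kappa_r},\qquad
J_\tau=\langle x^{r-1}g_r:r\geq1\rangle .
\]
The hypothesis on $\nu$ shows that $g_{r+1}$ divides $g_r$, and that $pg_{r+1}$
divides $g_r$ when $r$ is one of the $r_i$. Hence the $J_\tau$ form a flat family
with $J_0=I_\nu$. The elements $x^{r_i-1}g_{r_i}/p$ of $\CC[x,y]/J_\tau$ are killed by
$x$, and they are a basis of a free $\CC[y]/(p)$-module $N_\tau$.

Consider the flags $S_\bullet\subseteq N_\tau$ with
$(y-\tau_j)S_j\subseteq S_{j-1}$. As before, they form a tower of
$\PP^{k-1}$-bundles over $\CC^d$. It maps to $H_n$ by $J_\tau+S_d$, and its fiber at
$\tau=0$ is $Y(N)$. The Euler characteristic of $\cP^\vee$ is the same on all fibers.

Take the $\tau_j$ distinct and nonzero. The fiber is then $(\PP^{k-1})^d$. Near
$(0,\tau_j)$ the ideal $J_\tau$ is a translate of $I_\kappa$, and the $j$-th factor
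parametrizes the lines in its socle. The part supported at the origin is constant.
Put $n'=|\kappa|-1$. By (H2), $\cP$ is a sum of $n!/(n'!)^d$ copies of the external
product of $d$ Procesi bundles of rank $n'!$.

On each factor, the dual Procesi bundle has Euler characteristic $n'!/k$. This
follows from \eqref{eq:chi} with $d=1$, together with Theorem~\ref{thm:known}.
Therefore
\[
\dim M_{[k]}=\frac{n!}{(n'!)^d}\Bigl(\frac{n'!}{k}\Bigr)^d=\frac{n!}{k^d}.
\]

\smallskip
(3) For $A\subseteq[k]$, let $V_A$ be the span of the $e_i$ with $i\in A$, and let
$N_A=EV_A$. For a vector bundle $\cG$ on $\PP(V)$, put
\[
\cG[A]=H^0(\PP(V_A),\cG)\quad(A\neq\varnothing),\qquad
\cG[\varnothing]=H^0(\PP(V),\cG^\vee)^* .
\]
Restricting and pairing sections gives compatible maps $\cG[B]\to\cG[A]$ for
$A\subseteq B$. So $\cG[\,\cdot\,]$ is a representation of the poset of subsets of
$[k]$. Let $\Pi_B$ be the representation that is $\CC$ on the subsets of $B$ and
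zero elsewhere, with identity maps. It is projective, since $\Hom(\Pi_B,-)$ is
evaluation at $B$.

Restrict the filtration of Lemma~\ref{lem:filt} to $\PP(V)$. By \eqref{eq:split},
every $\cQ_j$ becomes the universal quotient bundle $\cQ$. So $\cG_b$ becomes a sum
of Schur functors $\mathbb S_\lambda\cQ^\vee$. For each of these, Bott's theorem
gives
\[
(\mathbb S_\lambda\cQ^\vee)[A]=\mathbb S_\lambda(V/V_A)^*
\qquad\text{for all }A\subseteq[k].
\]
This is the sum of those weight spaces of $\mathbb S_\lambda V^*$ whose weights
vanish on $A$. Hence $\cG_b[\,\cdot\,]$ is a direct sum of representations $\Pi_B$.
Also, $\dim\cG_b[A]=\prod_j\binom{k-|A|}{b_j}$ for $A\neq\varnothing$.

We claim that each functor $\cG\mapsto\cG[A]$ is exact on this filtration. For
$A=\varnothing$ this holds because $H^1(\mathbb S_\lambda\cQ)=0$. For
$A\neq\varnothing$ the functor is left exact. So it is enough to show that
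$\dim\cP^\vee[A]$ is the sum of $\dim\cG_b[A]$ over the successive quotients.

Lemma~\ref{lem:int}, applied to $N_A$, and \eqref{eq:H0} give $\cP^\vee[A]=M_A$. By
\eqref{eq:chi}, its dimension is $\chi(Y(N_A),\cP^\vee)$. On $Y(N_A)$ we have
$\cQ_j\cong\cQ_j^A\oplus V/V_A$, where $\cQ_j^A$ is the quotient bundle of that
tower. If $b'\neq0$, then $\bigotimes_j\bigwedge^{b'_j}(\cQ_j^A)^\vee$ has no
cohomology: its direct image vanishes at the last stage $j$ with $b'_j\neq0$. Thus
\[
\chi(Y(N_A),\cG_b)=\prod_j\binom{k-|A|}{b_j}=\dim\cG_b[A],
\]
and the claim follows from the additivity of $\chi$.

So $\cP^\vee[\,\cdot\,]$ is an iterated extension of projective representations,
and is itself a direct sum of representations $\Pi_B$. By Lemma~\ref{lem:onto},
$\cP^\vee[\varnothing]$ embeds in $R^*$, compatibly with the inclusions
$M_A\subseteq R^*$. Hence there is a linearly independent subset of $R$ that
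contains a basis of every $M_A$. Finally, let $M'_B$ be a bigraded $S_n$-stable
complement of $\sum_{B'\supsetneq B}M_{B'}$ in $M_B$. The $M'_B$ with $B\supseteq A$
span $M_A$. Counting elements of the common basis shows that all the sums in (3)
are direct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Armon}
S. Armon, \emph{Foata-like bijections and science fiction},
S\'em. Lothar. Combin. \textbf{89B} (2023), Art.~78.

\bibitem{Beilinson}
A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BG}
F. Bergeron and A. M. Garsia, \emph{Science fiction and Macdonald's polynomials},
CRM Proc. Lecture Notes \textbf{22}, Amer. Math. Soc., 1999, 1--52.

\bibitem{Briancon}
J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\mathbb{C}\{x,y\}$},
Invent. Math. \textbf{41} (1977), 45--89.

\bibitem{Butler}
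L. M. Butler, \emph{Subgroup lattices and symmetric functions},
Mem. Amer. Math. Soc. \textbf{112} (1994), no.~539.

\bibitem{CGM}
E. Carlsson, E. Gorsky and A. Mellit, \emph{The $\mathbb{A}_{q,t}$ algebra and
parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020), 1303--1336.

\bibitem{Eisenbud}
D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Springer, 1995.

\bibitem{GH}
A. M. Garsia and M. Haiman, \emph{A graded representation model for Macdonald's
polynomials}, Proc. Natl. Acad. Sci. USA \textbf{90} (1993), 3607--3610.

\bibitem{GKSX}
P. L. Guo, M. Kang, C. Su and R. Xiong, \emph{Macdonald intersections and the
$N!/k$ conjecture}, arXiv:2611.09638.

\bibitem{GKX}
P. L. Guo, M. Kang and R. Xiong, \emph{A solution to Butler's positivity
conjecture}, arXiv:2608.11543.

\bibitem{Haiman2001}
M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity
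conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Haiman2002}
M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme
of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{KM}
A. Khoroshkin and I. Makedonskyi, \emph{On fusion product and $N!/k$-conjecture},
arXiv:2610.07461.

\bibitem{KLO}
D. Kim, S. J. Lee and J. Oh, \emph{Toward Butler's conjecture}, arXiv:2212.09419.

\bibitem{KO}
D. Kim and J. Oh, \emph{Extending the science fiction and the Loehr--Warrington
formula}, preprint, 2024.

\end{thebibliography}

\end{document}
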